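\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\II}{{\boldsymbol{1}}}
\newcommand{\Cb}{{\boldsymbol{C}}}
\newcommand{\Db}{{\boldsymbol{D}}}
\newcommand{\Lb}{{\boldsymbol{L}}}
\newcommand{\Mb}{{\boldsymbol{M}}}
\newcommand{\Nb}{{\boldsymbol{N}}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Bf}{{\mathscr B}}
\newcommand{\Cf}{{\mathscr C}}
\newcommand{\Kf}{{\mathscr K}}
\newcommand{\Sf}{{\mathscr S}}
\newcommand{\Vf}{{\mathscr V}}
\newcommand{\Zf}{{\mathscr Z}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ls}{{\sf L}}
\newcommand{\Ps}{{\sf P}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\Loco}{{\sf Loc}_0}
\newcommand{\Phys}{{\sf Phys}}
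\newcommand{\Alg}{{\sf Alg}}
\newcommand{\CAlg}{{\sf C^*\hbox{-}Alg}}
\newcommand{\id}{{\rm id}}
\newcommand{\rce}{{\rm rce}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\dyn}{{\rm dyn}}
\newcommand{\nto}{\stackrel{.}{\to}}
\newcommand{\Proof}{{\noindent\em Proof:} }
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\mn}{mn}

\begin{document}

\begin{center}
{\Large\bf Dynamical locality and rigidity:\\[4pt]
When does one spacetime determine a physical theory?}\\[18pt]
Claude. Autonomous unpublished manuscript
\end{center}

\medskip
{\small\noindent{\bf Abstract.}
Fewster and Verch proved that an embedding of one dynamically local theory in
another is an equivalence as soon as it is an isomorphism in one spacetime.
They left open how to dispense with the embedding. It is shown here that the
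embedding can be constructed from data in a single connected spacetime $\Mb$.
Any morphism between the two systems in $\Mb$ that intertwines their relative
Cauchy evolutions extends uniquely to a natural transformation, defined on all
spacetimes for which compact pieces of a Cauchy surface embed in a Cauchy
surface of $\Mb$. The extension is an equivalence if the morphism is
invertible. No condition is placed on the metrics, and one suitably chosen
$\Mb$ controls all spacetimes without a spatially compact component. The same
holds for additive theories, for morphisms that respect the local nets. If the
theories are given by their universal algebras, the equivalence extends to
every spacetime; in particular, the Klein--Gordon field is determined among
additive theories by its net and relative Cauchy evolution in Minkowski space.
Examples show that dynamical locality alone does not suffice for this last
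step, for any compact spatial topology of dimension at least two.}

\section{Introduction}

An experimenter has access to one spacetime. Within it, one can study a
physical system and, in principle, its response to local changes of the
gravitational field. This paper asks how far such information fixes the theory
in other spacetimes, and shows that for a large class of theories the only
obstruction is spatial topology.

We use the framework of Brunetti, Fredenhagen and Verch~\cite{BFV}, in which a
theory is a functor from globally hyperbolic spacetimes to physical systems,
and a natural transformation embeds one theory in another. Fewster and
Verch~\cite{FV} (hereafter FV) proposed a test for any class of theories that
is claimed to describe the same physics in all spacetimes (SPASs): an
embedding between two members that is an isomorphism in one spacetime should
be an isomorphism in all. Their main theorem~\cite[Thm~6.10]{FV} states that
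the dynamically local theories pass this test.

The hypothesis of that theorem is not confined to one spacetime, because the
embedding must first be supplied, coherently, in every spacetime. FV suggested
in their introduction that the test might be strengthened so that neither
theory is assumed to be a subtheory of the other, and noted that no
mathematical implementation was known. An isomorphism of local nets is not
enough. Scalar fields with different curvature couplings have identical nets
in Minkowski space, but this identification does not extend to a natural
transformation~\cite[\S3.4]{FV}.

Dynamical locality has since been examined in several
models~\cite{FV2,Ferguson,FewLang}, but the general theorem appears to have
remained in its original form; see~\cite{Few15} and~\cite[\S8.4]{Rejzner}. The
closest result known to us is Fewster's theorem that an endomorphism of an
additive theory is determined by its component in any one
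spacetime~\cite[Thm~2.6]{Few13}. That is a uniqueness statement. The
corresponding existence problem, of deciding when a symmetry in Minkowski
space extends and when it is `accidental', was posed in the same paper.

Here we prove an existence theorem. We say that two dynamically local theories
{\em coincide} in $\Mb$ if there is an isomorphism between their systems in
$\Mb$ that intertwines the relative Cauchy evolutions, that is, the responses
to compactly supported changes of metric. This refers to one object and one
family of automorphisms for each theory. A class has the {\em strong SPASs
property} if every coincidence between two of its members in a connected
spacetime extends to an equivalence of the theories. Precise definitions are
given in Section~\ref{sec:setting}, and the results are as follows.
\begin{enumerate}
\item[(A)] A coincidence of dynamically local theories in a connected
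spacetime $\Mb$ extends uniquely to an equivalence on all spacetimes for which
compact pieces of a Cauchy surface embed in a Cauchy surface of $\Mb$
(Theorem~\ref{thm:main}, the main result). Noninvertible intertwiners extend
in the same way to subtheory embeddings. If the intertwiner respects the local
nets, additivity can replace dynamical locality.
\item[(B)] The additive theories that agree with their universal algebras, in
the sense of Fredenhagen, have the strong SPASs property
(Theorem~\ref{thm:global}).
\item[(C)] For each closed connected oriented manifold $X$ of dimension at
least two, there are two dynamically local theories that are identical except
where $X$ occurs as a spatial component, and that do not coincide in any
spacetime with Cauchy surface $X$ (Theorem~\ref{thm:sharp}).
\end{enumerate}
For example, theories that coincide in four-dimensional Minkowski space are
equivalent on all spacetimes with Cauchy surfaces $\RR^3$ or $\RR\times S^2$,
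however strong the curvature. The theorem of FV follows from (A) in a few
lines, apart from the case of disconnected two-dimensional spacetimes, which
we exclude. By (C), the topological condition in (A) cannot be dropped, and is
exact for connected spatially compact spacetimes of dimension at least three.

The proof of (A) carries the given morphism to perturbations of $\Mb$ and then
restricts it to their subregions. The difficulty is that a spacetime can be
realised as such a subregion in many ways. We show that two realisations can
be aligned by a compactly supported diffeomorphism and then spliced, so that
one supplies the past and the other the future of a third. The intertwining
condition says precisely that transport from the past and from the future
agree.

Several ingredients have precedents. The splicing of metrics goes back
to~\cite{FNW}, and the insensitivity of relative Cauchy evolution to compactly
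supported diffeomorphisms to~\cite{BFV}. Fewster~\cite{FewCM} constructed
natural isomorphisms between a theory and its frame rotations by deforming the
background. Symmetries are implemented locally through changes of the
Lagrangian in the Noether theorem of~\cite{BDFR}. The geometrical results that
we need are proved in Appendix~\ref{appx:geom}.

\section{Coincidence of locally covariant theories}\label{sec:setting}

\subsection{Spacetimes}

Our notation follows FV. The objects of $\Loc$ are the oriented and
time-oriented globally hyperbolic spacetimes of dimension $n$ and signature
$+-\cdots-$ with finitely many components. Its morphisms are the isometric
embeddings that preserve both orientations and have causally convex image. The
connected objects form the full subcategory $\Loco$. Throughout,
\begin{center}
$\Ls$ denotes either $\Loc$ with $n\ge3$, or $\Loco$ with $n\ge2$,
\end{center}
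and `spacetime' means an object of $\Ls$. The remaining case is excluded
because disjoint intervals in a line cannot be permuted by an isotopy.

A {\em region} of $\Nb$ is a nonempty open causally convex subset $O$ for
which the restriction $\Nb|_O$ is an object of $\Ls$. Its inclusion is written
$\iota_{\Nb;O}$. Cauchy surfaces are always smooth and spacelike, with the
induced orientation, and a morphism is {\em Cauchy} if its image contains one.
A smooth function is {\em temporal} if its differential is timelike and
future-directed, and {\em Cauchy temporal} if it also maps each inextendible
causal curve onto $\RR$. By~\cite{BS05,BS06}, $\Nb$ has Cauchy surfaces, and
each Cauchy surface $S$ gives a {\em normal form}
$\Nb\cong(\RR\times S,\,a^2dt^2-\gamma_t)$ in which $t$ is Cauchy temporal and
$S=\{t=0\}$. For compact $K$, the sets $J^\pm_\Nb(K)\cap\{\pm t\le c\}$ are
compact. We write $K^\perp$ for the complement of $J_\Nb(K)$, and refer
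to~\cite{ONeill} for standard causal theory.

\begin{Def}
A {\em cell} in $\Nb$ is the interior $B$, relative to a Cauchy surface $S$,
of a nonempty finite union of disjoint smoothly embedded closed $(n-1)$-discs
in $S$. If $\Ls=\Loco$, only one disc is allowed.
\end{Def}
The Cauchy development $D_\Nb(B)$ is a region with Cauchy surface $B$, and so
is any open causally convex subset of $D_\Nb(B)$ that contains $B$. Each cell
can be enlarged to a cell $B'\subset S$ with $\cl B\subset B'$, which we write
as $B\Subset B'$.

\begin{Def}
Let $\Mb$ be connected. Then $\Ls_\Mb$ is the full subcategory of those
spacetimes $\Nb$ for which every compact subset of a Cauchy surface of $\Nb$
has an open neighbourhood in that surface admitting an orientation-preserving
embedding in a Cauchy surface of $\Mb$.
\end{Def}
If $\Lb\to\Nb$ is a morphism, projection along the time lines of a normal form
embeds any Cauchy surface of $\Lb$ in any Cauchy surface of $\Nb$, preserving
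orientation. The choice of surfaces in the definition is therefore immaterial,
and $\Ls_\Mb$ contains every region of each of its objects. It also contains
$\Nb|_{D_\Nb(B)}$ for every cell $B$ of every spacetime $\Nb$.

\subsection{Theories and their nets}

As in FV, physical systems form a category $\Phys$ in which all morphisms are
monic, and which has an initial object, equalisers, intersections and unions.
We write $f\le s$ if $f$ factors through $s$, and $f\cong s$ if also $s\le f$.
A union $m=\bigvee_i m_i$ has the following properties.
\begin{enumerate}
\item[U1] If $f\circ m_i\le s$ for all $i$, then $f\circ m\le s$.
\item[U2] If $f\circ m_i=f'\circ m_i$ for all $i$, then $f\circ m=f'\circ m$.
\end{enumerate}
The first is part of the definition~\cite[Appx~B]{FV}, and the second follows
by applying it to the equaliser of $f$ and $f'$. We make one further
assumption, which is used only in the proof of Theorem~\ref{thm:main}, to pass
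from relatively compact regions to whole spacetimes.
\begin{enumerate}
\item[U3] If $A$ is the union of an increasing sequence of subobjects
$m_j:A_j\to A$, then any morphisms $f_j:A_j\to A'$ compatible with the
inclusions have the form $f\circ m_j$ for some $f:A\to A'$.
\end{enumerate}
This holds for presymplectic spaces and for the categories $\Alg$ and $\CAlg$
of nonzero unital $*$-algebras and $C^*$-algebras, with injective unital
$*$-homomorphisms.

A {\em theory} will mean a functor $\Af:\Ls\to\Phys$ with the timeslice
property, so that Cauchy morphisms are mapped to isomorphisms. Its kinematic
net is $\alpha^\kin_{\Nb;O}=\Af(\iota_{\Nb;O})$, and for a cell $B$ we
abbreviate $\alpha_{\Nb;B}=\alpha^\kin_{\Nb;D_\Nb(B)}$. The letter $\beta$ is
used in the same way for a theory $\Bf$. If $\psi:\Lb\to\Nb$ maps a cell $B$
to a cell, then $\psi(D_\Lb(B))$ is a subregion of $D_\Nb(\psi(B))$ containing
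its Cauchy surface, so
\begin{equation}\label{eq:cell}
\Af(\psi)\circ\alpha_{\Lb;B}\cong\alpha_{\Nb;\psi(B)} .
\end{equation}
Similarly, $\alpha_{\Nb;B}\le\alpha^\kin_{\Nb;O}$ whenever $B\subset O$.

Let $H(\Mb)$ be the set of compactly supported metric perturbations $h$ for
which the perturbed spacetime $\Mb[h]$ is globally hyperbolic. Choose regions
$U^\pm$ that contain Cauchy surfaces of $\Mb$ and avoid $J^\mp_\Mb(\supp h)$.
The relative Cauchy evolution is defined by
\begin{equation}\label{eq:rce}
\tau^{(\Af)\pm}_\Mb[h]=\Af(\iota_{\Mb[h];U^\pm})\circ\Af(\iota_{\Mb;U^\pm})^{-1},
\qquad
\rce^{(\Af)}_\Mb[h]=\tau^{(\Af)-}_\Mb[h]^{-1}\circ\tau^{(\Af)+}_\Mb[h].
\end{equation}
These maps do not depend on the choice of $U^\pm$~\cite[Prop.~3.3]{FV}.

For compact $K$, let $\alpha^\bullet_{\Mb;K}$ be the largest subobject fixed
by all $\rce^{(\Af)}_\Mb[h]$ with $\supp h\subset K^\perp$. A {\em
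multi-diamond} is a relatively compact set $D_\Mb(B_0)$ whose {\em base} $B_0$
is a finite disjoint union of coordinate balls in a Cauchy surface. The
dynamical net $\alpha^\dyn_{\Mb;O}$ is the union of the
$\alpha^\bullet_{\Mb;K}$, taken over the compact $K\subset O$ that lie in a
multi-diamond with base in $O$. The theory is {\em dynamically local} if
$\alpha^\kin_{\Mb;O}\cong\alpha^\dyn_{\Mb;O}$ for all regions of all
spacetimes.

We call $\Af$ {\em additive} if $\bigvee_B\alpha_{\Nb;B}\cong\id_{\Af(\Nb)}$
for every $\Nb$, where $B$ runs over all cells. The following is a variant
of~\cite[Thm~6.3]{FV}.

\begin{Lem}\label{lem:additive}
Dynamically local theories are additive.
\end{Lem}
\Proof By dynamical locality, $\Af(\Nb)$ is the union of the
$\alpha^\bullet_{\Nb;K}$ with $K$ in a multi-diamond $D_\Nb(B_0)$. If $S$ is a
Cauchy surface containing $B_0$, then $J_\Nb(K)\cap S$ is a compact subset of
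$B_0$. We may therefore shrink the balls so that their closures are disjoint.
If $\Ls=\Loc$, then $B=B_0$ is now a cell. If $\Ls=\Loco$, then $B_0$ lies in
a cell $B$; this is clear for $n=2$, and follows for $n\ge3$ from the disc
theorem recalled in Appendix~\ref{appx:geom}. In either case,
$\alpha^\bullet_{\Nb;K}\le\alpha^\dyn_{\Nb;D_\Nb(B)}\cong\alpha_{\Nb;B}$.
$\square$

\subsection{Intertwiners}

\begin{Def}
An {\em intertwiner} from $\Af$ to $\Bf$ in $\Mb$ is a morphism
$\theta:\Af(\Mb)\to\Bf(\Mb)$ such that
\begin{equation}\label{eq:intertwine}
\theta\circ\rce^{(\Af)}_\Mb[h]=\rce^{(\Bf)}_\Mb[h]\circ\theta
\qquad(h\in H(\Mb)).
\end{equation}
It is {\em local} if $\theta\circ\alpha^\kin_{\Mb;O}\le\beta^\kin_{\Mb;O}$ for
every region $O$. It is a {\em coincidence} if it is invertible and both
$\theta$ and $\theta^{-1}$ are local.
\end{Def}
The $\Mb$-component of a natural transformation on $\Ls_\Mb$ is a local
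intertwiner, by naturality with respect to inclusions of regions, among them
those in Eq.~\eqref{eq:rce}. For dynamically local theories, locality is
automatic, as observed in~\cite[Lem.~6.6]{FV}.

\begin{Lem}\label{lem:local}
Every intertwiner between dynamically local theories is local. Hence every
invertible intertwiner between them is a coincidence.
\end{Lem}
\Proof Eq.~\eqref{eq:intertwine} gives
$\theta\circ\alpha^\bullet_{\Mb;K}\le\beta^\bullet_{\Mb;K}$, and so
$\theta\circ\alpha^\dyn_{\Mb;O}\le\beta^\dyn_{\Mb;O}$ by U1. The inverse of an
invertible intertwiner is again an intertwiner. $\square$

\medskip
A morphism $\eta:\Af(\Nb)\to\Bf(\Nb)$ will be said to {\em restrict} along
$\psi:\Lb\to\Nb$ if $\eta\circ\Af(\psi)\le\Bf(\psi)$. There is then a unique
$\psi^*\eta:\Af(\Lb)\to\Bf(\Lb)$ with
\[
\Bf(\psi)\circ\psi^*\eta=\eta\circ\Af(\psi),
\]
written $\eta|_O$ if $\psi=\iota_{\Nb;O}$. As all morphisms are monic, if
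$\psi^*\eta$ exists then $(\psi\circ\varphi)^*\eta=\varphi^*(\psi^*\eta)$
whenever either side exists. For Cauchy $\psi$, the map
$\eta\mapsto\psi^*\eta$ is everywhere defined and bijective.

\section{Extension from a single spacetime}\label{sec:extension}

\subsection{Deformations of the reference spacetime}

Fix a connected spacetime $\Mb=(\RR\times\Sigma,g)$ in normal form. Let $\Gc$
be the set of Lorentzian metrics on $\RR\times\Sigma$ that equal $g$ outside a
compact set and for which $dt$ is timelike. They are time-oriented by $dt$.

A metric with $dt$ timelike has a unique expression
\begin{equation}\label{eq:ADM}
a^2dt^2-\gamma_{ij}(dx^i+w^idt)(dx^j+w^jdt)
\end{equation}
with $a>0$ and $\gamma$ positive definite. Given two such metrics and a smooth
function $0\le\chi\le1$, let $[k_0,k_1]_\chi$ be the metric obtained by
combining their data $(a,w,\gamma)$ with weights $1-\chi$ and $\chi$. It has
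$dt$ timelike, and equals both metrics wherever they agree. Fix a smooth
$\chi_0:\RR\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$,
and for $\epsilon>0$ set
\[
k_0\#_\epsilon k_1=[k_0,k_1]_{\chi_0(t/\epsilon)} .
\]
If $k_0,k_1\in\Gc$, this metric belongs to $\Gc$. It equals $k_0$ for
$t\le\epsilon$ and $k_1$ for $t\ge2\epsilon$. The next three lemmas are proved
in Appendix~\ref{appx:geom}.

\begin{Lem}\label{lem:splice}
(a) Each $k\in\Gc$ defines a spacetime $\Mb_k=\Mb[k-g]$ on which $t$ is Cauchy
temporal.
(b) Let $k_0,k_1\in\Gc$ and $C\subset V\subset\Sigma$, with $C$ compact and
$V$ open. There is $\delta>0$ such that, for all $\epsilon>0$, every causal
curve of $k_0\#_\epsilon k_1$ that lies in $\{|t|\le\delta\}$ and meets
$\RR\times C$ is contained in $\RR\times V$.
\end{Lem}

\begin{Lem}\label{lem:align}
Let $\Lb=\RR\times S$ be in normal form, let $B\subset S$ be a cell, and let
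$\psi_i:\Lb\to\Mb_{k_i}$ be morphisms with $k_i\in\Gc$ ($i=1,2$). There are
compactly supported diffeomorphisms $\kappa_i$ of $\RR\times\Sigma$, with
$\kappa_{i*}k_i\in\Gc$, such that $\kappa_1\circ\psi_1$ and
$\kappa_2\circ\psi_2$ agree on $[-1,1]\times\cl B$ and preserve the time
coordinate there.
\end{Lem}

\begin{Lem}\label{lem:place}
If $O$ is a relatively compact region of $\Nb\in\Ls_\Mb$, there is a morphism
$\Nb|_O\to\Mb_k$ for some $k\in\Gc$.
\end{Lem}

\subsection{Transport of a local intertwiner}

In this subsection, $\Af$ is additive, $\Bf$ is any theory, and $\theta$ is a
local intertwiner from $\Af$ to $\Bf$ in $\Mb$. For $k\in\Gc$ define
\[
\theta_k=\tau^{(\Bf)\pm}_\Mb[k-g]\circ\theta\circ\tau^{(\Af)\pm}_\Mb[k-g]^{-1}
:\Af(\Mb_k)\to\Bf(\Mb_k).
\]
The two signs give the same morphism, by Eq.~\eqref{eq:intertwine}. Thus
$\theta_g=\theta$ and, for both signs and all sufficiently large $c$,
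\begin{equation}\label{eq:far}
\theta_k|_{\{\pm t>c\}}=\theta|_{\{\pm t>c\}} .
\end{equation}

\begin{Lem}\label{lem:half}
(a) If $k,k'\in\Gc$ agree on a set $U$ of the form $\{t<c\}$ or $\{t>c\}$,
then $\theta_k|_U=\theta_{k'}|_U$.
(b) If $\kappa$ is a compactly supported diffeomorphism and both $k$ and
$k'=\kappa_*k$ lie in $\Gc$, then $\kappa:\Mb_k\to\Mb_{k'}$ is an isomorphism
and $\kappa^*\theta_{k'}=\theta_k$.
\end{Lem}
\Proof In (b), $\kappa$ preserves both orientations, because $\Mb$ is
connected and $\kappa$ is the identity for large $|t|$. In each part,
Eq.~\eqref{eq:far} shows that the two morphisms have the same restriction to a
region $\{\pm t>c'\}$ with $c'$ large, for a suitable sign. Restriction along
a Cauchy morphism is injective. $\square$

\medskip
We first show that locality survives the transport.

\begin{Prop}\label{prop:restrict}
If $k\in\Gc$, then $\theta_k$ restricts along every morphism
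$\psi:\Lb\to\Mb_k$.
\end{Prop}
\Proof By additivity and U1, it is enough to show that
\begin{equation}\label{eq:goal}
\theta_k\circ\Af(\psi)\circ\alpha_{\Lb;B}\le\Bf(\psi)
\end{equation}
for each cell $B$ of $\Lb$. Choose cells $B\Subset B'\Subset B''$. By
Lemma~\ref{lem:align}, with $\psi_1=\psi_2=\psi$, and Lemma~\ref{lem:half}(b),
we may assume that $\psi(B'')\subset\{0\}\times\Sigma$. We identify the three
cells with their images in $\Sigma$, and write $B_s=\{s\}\times B$, and so on.

Set $k'=k\#_\epsilon g$ and $\Mb'=\Mb_{k'}$. For small $\epsilon$,
Lemma~\ref{lem:splice} shows that every inextendible causal curve of $\Mb'$
through $B_0$ meets $B'_{3\epsilon}$, and every one through $B'_{3\epsilon}$
meets $B''_0$. Hence
\[
D_{\Mb'}(B_0)\subset D_{\Mb'}(B'_{3\epsilon})\subset D_{\Mb'}(B''_0).
\]
On $U=\{t>2\epsilon\}$ we have $k'=g$, so $\theta_{k'}|_U=\theta|_U$ by
Lemma~\ref{lem:half}(a). As $\theta$ is local, $\theta_{k'}$ restricts to
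every region contained in $U$, and in particular to
$U\cap D_{\Mb'}(B'_{3\epsilon})$. With the timeslice property, this gives the
middle inequality in
\[
\theta_{k'}\circ\alpha_{\Mb';B_0}
\le\theta_{k'}\circ\alpha_{\Mb';B'_{3\epsilon}}
\le\beta_{\Mb';B'_{3\epsilon}}\le\beta_{\Mb';B''_0}.
\]
The cells $B_0$ and $B_0''$ lie in $\{t<\epsilon\}$, which is a common region
of $\Mb'$ and $\Mb_k$ on which $\theta_{k'}$ and $\theta_k$ have the same
restriction. By Eq.~\eqref{eq:cell}, the inequality between the outer terms
passes to this region and then to $\Mb_k$. Thus
$\theta_k\circ\alpha_{\Mb_k;B_0}\le\beta_{\Mb_k;B''_0}$, and applying
Eq.~\eqref{eq:cell} to $\psi$ yields Eq.~\eqref{eq:goal}. $\square$

\medskip
The central step is that the restriction does not depend on how $\Lb$ is
realised.

\begin{Prop}\label{prop:independent}
If $\psi_i:\Lb\to\Mb_{k_i}$ are morphisms with $k_i\in\Gc$ ($i=1,2$), then
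$\psi_1^*\theta_{k_1}=\psi_2^*\theta_{k_2}$.
\end{Prop}
\Proof Write $\eta_i=\psi_i^*\theta_{k_i}$. By additivity and U2, it is enough
to prove that $\eta_1\circ\alpha_{\Lb;B}=\eta_2\circ\alpha_{\Lb;B}$ for each
cell $B$. Put $\Lb$ in normal form with cells $B\Subset B'\Subset B''$ in
$\{t=0\}$. By Lemma~\ref{lem:half}(b), the diffeomorphisms of
Lemma~\ref{lem:align} do not change the $\eta_i$. We may therefore assume that
$\psi_1$ and $\psi_2$ agree on $W=(-1,1)\times B''$ with a map $\psi$ that
preserves $t$. Both are isometric, so $k_1=k_2$ on $\psi(W)$, and
$k=k_1\#_\epsilon k_2$ equals both metrics there.

Consider the region
\[
O=D_\Lb(\{3\epsilon\}\times B')\cap\{|t|<4\epsilon\}.
\]
It lies in $(-4\epsilon,4\epsilon)\times B'$, because the time lines are
timelike, and it contains $B$ for small $\epsilon$. The set $\psi(W)$ is an
open neighbourhood of the compact set $\psi(\cl B')\subset\{0\}\times\Sigma$.
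By Lemma~\ref{lem:splice}(b), for small $\epsilon$ every $k$-causal curve with
endpoints in $\psi(O)$ stays in $\psi(W)$. Such a curve is $k_1$-causal, and
so lies in $\psi(O)$. Hence $\psi$ defines a morphism $\psi_0:\Lb|_O\to\Mb_k$,
and $\eta_0=\psi_0^*\theta_k$ exists by Proposition~\ref{prop:restrict}.

Now consider the regions
\[
O^+=O\cap\{t>2\epsilon\},\qquad O^-=O\cap D_\Lb(B)\cap\{t<\epsilon\}.
\]
Since $k=k_2$ for $t>2\epsilon$ and $k=k_1$ for $t<\epsilon$,
Lemma~\ref{lem:half}(a) gives
\[
\eta_0|_{O^+}=\eta_2|_{O^+},\qquad \eta_0|_{O^-}=\eta_1|_{O^-}.
\]
The region $O^+$ contains the Cauchy surface $\{3\epsilon\}\times B'$ of $O$,
so the first equation implies $\eta_0=\eta_2|_O$. The second then gives
$\eta_1|_{O^-}=\eta_2|_{O^-}$. Finally, $B\subset O^-\subset D_\Lb(B)$, so
$\alpha^\kin_{\Lb;O^-}\cong\alpha_{\Lb;B}$, and the required equality follows.
$\square$

\subsection{The extension theorem}

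These results combine to give the main theorem. Its uniqueness part is
essentially~\cite[Thm~2.6]{Few13}; the new assertion is existence.

\begin{Thm}\label{thm:main}
Let $\Mb$ be a connected spacetime and let $\Af$, $\Bf$ be theories.
\begin{enumerate}
\item[(a)] If $\Af$ is additive, then $\zeta\mapsto\zeta_\Mb$ is a bijection
from the natural transformations $\Af|_{\Ls_\Mb}\nto\Bf|_{\Ls_\Mb}$ onto the
local intertwiners in $\Mb$.
\item[(b)] If both theories are additive, then $\zeta$ is a natural
isomorphism if and only if $\zeta_\Mb$ is a coincidence.
\item[(c)] If both theories are dynamically local, then every intertwiner
$\theta$ in $\Mb$ extends uniquely to a natural transformation on $\Ls_\Mb$.
The extension is a natural isomorphism if and only if $\theta$ is invertible.
\end{enumerate}
\end{Thm}
\Proof (a) Let $\theta$ be a local intertwiner, and let $\Ps\subset\Ls_\Mb$ be
the full subcategory of spacetimes that admit a morphism $\psi$ to some
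$\Mb_k$ with $k\in\Gc$. For $\Lb\in\Ps$ put $\zeta_\Lb=\psi^*\theta_k$. This
is well defined by Propositions~\ref{prop:restrict}
and~\ref{prop:independent}, and $\zeta_\Mb=\theta$. If $\varphi:\Lb'\to\Lb$,
we may compute $\zeta_{\Lb'}$ using $\psi\circ\varphi$, which gives
$\zeta_{\Lb'}=\varphi^*\zeta_\Lb$. Thus $\zeta$ is natural on $\Ps$.

Now let $\Nb\in\Ls_\Mb$. Exhaust $\Nb$ by an increasing sequence of relatively
compact open sets $V_j$, each with one component in every component of $\Nb$.
The sets $O_j=I^+_\Nb(V_j)\cap I^-_\Nb(V_j)$ form an increasing sequence of
relatively compact regions covering $\Nb$, and $\Nb|_{O_j}\in\Ps$ by
Lemma~\ref{lem:place}. Every cell lies in some $O_j$, so $\Af(\Nb)$ is the
union of the $\alpha^\kin_{\Nb;O_j}$. The morphisms
$\beta^\kin_{\Nb;O_j}\circ\zeta_{\Nb|_{O_j}}$ are compatible, by naturality on
$\Ps$. By U3 and U2 there is a unique $\zeta_\Nb$ with
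$\zeta_\Nb|_{O_j}=\zeta_{\Nb|_{O_j}}$ for all $j$. It agrees with the earlier
definition if $\Nb\in\Ps$.

Every relatively compact region $O$ lies in some $O_j$, so
$\zeta_\Nb|_O=\zeta_{\Nb|_O}$. A morphism $\varphi:\Nb\to\Nb'$ of $\Ls_\Mb$
maps each $O_j$ isomorphically onto a relatively compact region. Hence
$\zeta_{\Nb'}\circ\Af(\varphi)$ and $\Bf(\varphi)\circ\zeta_\Nb$ agree on each
$\alpha^\kin_{\Nb;O_j}$, and are equal by U2. This proves existence.

Let $\zeta'$ be another extension of $\theta$. By naturality,
$\zeta'_{\Mb_k}$ obeys Eq.~\eqref{eq:far} and so equals $\theta_k$. Thus
$\zeta'=\zeta$ on $\Ps$, and then on $\Ls_\Mb$ by U2.

(b) If $\zeta_\Mb$ is a coincidence, its inverse also extends, by (a). The two
composites extend identity morphisms, and are identities by uniqueness. The
converse is clear.

(c) Combine (a) and (b) with Lemmas~\ref{lem:additive} and~\ref{lem:local}.
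$\square$

\paragraph{The SPASs property} The theorem of FV on $\Ls$ is recovered as
follows. Let $\zeta:\Af\nto\Bf$ be a natural transformation on $\Ls$ between
dynamically local theories, with $\zeta_\Mb$ invertible. By
Lemma~\ref{lem:local}, $\zeta_\Mb$ and its inverse restrict to any component
of $\Mb$, so we may take $\Mb$ connected. Then $\zeta$ is invertible on
$\Ls_\Mb$ by Theorem~\ref{thm:main}(c). Hence $\beta_{\Nb;B}\le\zeta_\Nb$ for
every cell of every spacetime $\Nb$. By additivity, the monic $\zeta_\Nb$ has
a right inverse, and is an isomorphism.

\paragraph{Symmetries} No covariance was assumed of $\theta$. Nevertheless,
Theorem~\ref{thm:main}(c) shows that an intertwiner between dynamically local
theories commutes with every automorphism of $\Mb$, for example with the
proper orthochronous Poincar\'e group in Minkowski space. Taking $\Bf=\Af$, it
also identifies the automorphism group of $\Af|_{\Ls_\Mb}$ with the
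centraliser of the relative Cauchy evolutions in the automorphism group of
$\Af(\Mb)$.

\paragraph{A universal spacetime} If $n=2$ and $\Mb$ is a cylinder, then
$\Ls_\Mb$ is the whole of $\Loco$. In higher dimensions we have the following.

\begin{Cor}\label{cor:universal}
For $n\ge3$ there is a connected spacetime $\Mb_*$ with this property: two
dynamically local theories are naturally isomorphic on the full subcategory of
spacetimes without a spatially compact component if and only if they coincide
in $\Mb_*$.
\end{Cor}
\Proof Up to orientation-preserving diffeomorphism there are countably many
closed connected oriented $(n-1)$-manifolds. Form the connected sum $\Sigma$
of $\RR^{n-1}$ with countably infinitely many copies of each, attached at a
locally finite family of disjoint balls. Let $\Mb_*$ be the ultrastatic
spacetime over a complete Riemannian metric on $\Sigma$; it belongs to the
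subcategory in question.

If a Cauchy surface $S$ has no compact component, each compact subset of $S$
lies in the interior of a compact submanifold of codimension zero, all of
whose components have nonempty boundary. Each component embeds in its double
with a ball removed, so the submanifold embeds in $\Sigma$, preserving
orientation. Thus the subcategory lies in $\Ls_{\Mb_*}$, and
Theorem~\ref{thm:main}(c) gives sufficiency. Conversely, the subcategory
contains all the spacetimes in Eq.~\eqref{eq:rce} for $\Mb_*$, so a natural
isomorphism on it yields an invertible intertwiner in $\Mb_*$. $\square$

\section{The strong SPASs property}\label{sec:global}

To reach the remaining spacetimes, we need the relations among observables, as
well as the generators, to be of local origin. In this section $\Phys$ is
$\Alg$ or $\CAlg$. Call a region $O$ of $\Nb$ {\em elementary} if
$\Nb|_O\in\Ls_{\Mb_0}$, where $\Mb_0$ is Minkowski space. Developments of
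cells are elementary, and $\Ls_{\Mb_0}\subset\Ls_\Mb$ for every connected
$\Mb$.

\begin{Def}
A theory $\Af$ is {\em locally presented} if the following holds for every
spacetime $\Nb$ and every object $\mathcal R$ of $\Phys$. Each family of
unital $*$-homomorphisms $\pi_O:\Af(\Nb|_O)\to\mathcal R$, indexed by the
elementary regions and compatible with their inclusions, has the form
$\pi_O=\pi\circ\alpha^\kin_{\Nb;O}$ for a unique unital $*$-homomorphism
$\pi:\Af(\Nb)\to\mathcal R$. These homomorphisms need not be injective.
\end{Def}
In other words, $\Af(\Nb)$ is the universal algebra of
Fredenhagen~\cite{Fredenhagen} for the elementary regions. Conditions of this
kind are studied in~\cite{Lang,BenSch}.

\begin{Thm}\label{thm:global}
Let $\Af$ and $\Bf$ be additive, with $\Af$ locally presented. Suppose either
that $\Bf$ is locally presented, or that every $\Af(\Nb)$ is simple. Then any
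coincidence of $\Af$ and $\Bf$ in a connected spacetime extends uniquely to a
natural isomorphism on $\Ls$. In particular, the additive locally presented
theories have the strong SPASs property.
\end{Thm}
\Proof By Theorem~\ref{thm:main}, a coincidence in $\Mb$ extends to a natural
isomorphism $\zeta$ on $\Ls_\Mb$. For arbitrary $\Nb$, the family
$\pi_O=\beta^\kin_{\Nb;O}\circ\zeta_{\Nb|_O}$ is compatible, and determines a
homomorphism $\zeta_\Nb:\Af(\Nb)\to\Bf(\Nb)$. This agrees with the original
component if $\Nb\in\Ls_\Mb$, and is the only possible natural extension.
Morphisms map elementary regions to elementary regions, so naturality follows
from the uniqueness clause in the definition.

The range of $\zeta_\Nb$ contains that of each $\beta_{\Nb;B}$, and is closed
in the $C^*$-case. Thus $\zeta_\Nb$ is surjective, by additivity of $\Bf$. It
is injective if $\Af(\Nb)$ is simple. If instead $\Bf$ is locally presented,
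the same construction applied to $\zeta^{-1}$ provides an inverse. $\square$

\paragraph{The Klein--Gordon field} Fix $m\ge0$ and $\xi\in\RR$, and let
$P_\Nb=\Box_\Nb+m^2+\xi R_\Nb$. Let $\Sf(\Nb)$ be the space of smooth complex
solutions of $P_\Nb\phi=0$ with compactly supported Cauchy data. It carries
the form
$\sigma_\Nb(\phi,\phi')=\int_S(\phi\nabla_\nu\phi'-\phi'\nabla_\nu\phi)$,
where $\nu$ is the future unit normal to a Cauchy surface $S$. We use the
following standard facts~\cite{BGP}, \cite[\S3]{FV2}. The
advanced-minus-retarded operator $E_\Nb$ maps $C_0^\infty(\Nb)$ onto
$\Sf(\Nb)$, with kernel $P_\Nb C_0^\infty(\Nb)$. For every smooth solution
$\phi$, one has $\sigma_\Nb(E_\Nb f,\phi)=\int_\Nb f\phi$. A solution whose
data on some Cauchy surface have compact support in a region $O$ belongs to
$E_\Nb C_0^\infty(O)$. Morphisms act by $\Sf(\psi)E_\Lb f=E_\Nb\psi_*f$, and
$\psi^*\Sf(\psi)\phi=\phi$.

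The Klein--Gordon theory $\Kf:\Ls\to\Alg$ has generators $\Phi(\phi)$, linear
in $\phi\in\Sf(\Nb)$, with relations
\begin{equation}\label{eq:CCR}
\Phi(\phi)^*=\Phi(\bar\phi),\qquad
[\Phi(\phi),\Phi(\phi')]=i\hbar\,\sigma_\Nb(\phi,\phi')\II ,
\end{equation}
where $\hbar=1$. Its algebras are simple, because $\sigma_\Nb$ is weakly
nondegenerate.

\begin{Cor}\label{cor:KG}
An additive theory $\Bf:\Ls\to\Alg$ that coincides with $\Kf$ in one connected
spacetime is naturally isomorphic to $\Kf$ on all spacetimes.
\end{Cor}
\Proof We check that $\Kf$ is additive and locally presented. Versions of this
are known~\cite{Lang,BenSch}, and we give the argument for our class of
regions. Let $\phi,\phi'\in\Sf(\Nb)$ have Cauchy data supported in a compact
set $K\subset S$. Any two points of $S$ lie in a common cell $B\subset S$, so
the sets $B\times B$ cover $K\times K$. A sufficiently fine partition of unity
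therefore splits $\phi$ and $\phi'$ into finitely many solutions, any two of
which have data supported in a common cell. In particular, $\Kf$ is additive,
which also gives uniqueness of $\pi$.

Let $(\pi_O)$ be a compatible family. If $f$ is supported in an elementary
region $O$, then $\Psi(f)=\pi_O(\Phi(E_{\Nb|_O}f))$ does not depend on $O$.
Indeed, given two choices, we can split $f$ into pieces supported in small
regions inside their intersection. By a partition of unity, $\Psi$ extends
linearly to $C_0^\infty(\Nb)$, is hermitian, and vanishes on
$P_\Nb C_0^\infty(\Nb)$. It therefore descends to $\Sf(\Nb)$. The commutation
relation holds for two solutions with data in a common cell $B$, because
$\pi_{D_\Nb(B)}$ is a homomorphism, and hence in general by the splitting
above. Thus $\Psi$ defines $\pi$, and Theorem~\ref{thm:global} applies.
$\square$

\section{An obstruction in spatially compact spacetimes}\label{sec:sharp}

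We now show that the class of all dynamically local theories does not have the
strong SPASs property. The examples differ in the total charge that they
assign to a closed universe of a given topology.

Let $n\ge3$, take $m=\xi=0$ above, and fix a closed connected oriented
$(n-1)$-manifold $X$. The indicator function $1_\Cb$ of a spatially compact
component $\Cb$ of $\Nb$ lies in $\Sf(\Nb)$. These functions span the space
$\Zf(\Nb)$ of locally constant elements of $\Sf(\Nb)$. We treat two models
together.
\begin{itemize}
\item If $\Ls=\Loco$, let $\hbar=1$ and
$\Vf(\Nb)=\{\phi\in\Sf(\Nb):\sigma_\Nb(\phi,1)=0\}$. This gives the quantised
massless current, as in~\cite{FV2}.
\item If $\Ls=\Loc$, let $\hbar=0$ and $\Vf(\Nb)=\Sf(\Nb)$. This gives
polynomial observables of the classical massless field.
\end{itemize}
For $q\in\{0,1\}$, let $\Cf_q(\Nb)$ be the unital $*$-algebra generated by
$\Phi(\phi)$, linear in $\phi\in\Vf(\Nb)$, subject to Eq.~\eqref{eq:CCR} and,
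for each spatially compact component $\Cb$,
\begin{equation}\label{eq:charge}
\Phi(1_\Cb)=\begin{cases}
q\II & \text{if $\Cb$ has Cauchy surface $X$,}\\
0 & \text{otherwise.}\end{cases}
\end{equation}
Here and below, `has Cauchy surface $X$' is meant up to orientation-preserving
diffeomorphism. The proof of the next lemma follows the method of~\cite{FV2},
using the stress-energy tensor and finite-dimensional invariant subspaces.

\begin{Lem}\label{lem:model}
With morphisms induced by $\Sf$, each $\Cf_q$ is a dynamically local theory
$\Ls\to\Alg$.
\end{Lem}
\Proof The form $\hbar\sigma_\Nb$ vanishes on $\Zf(\Nb)\times\Vf(\Nb)$. Hence
$\Cf_q(\Nb)$ is the algebra defined by Eq.~\eqref{eq:CCR} over any
conjugation-invariant complement of $\Zf(\Nb)$ in $\Vf(\Nb)$. For the
filtration by degree, its associated graded algebra is the symmetric algebra
$\Sym(\Vf(\Nb)/\Zf(\Nb))$.

A morphism $\psi$ restricts on each spatially compact component $\Cb$ to a
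Cauchy morphism into a component $\Cb'$, whose Cauchy surfaces are
oriented-diffeomorphic to those of $\Cb$~\cite[Prop.~2.3]{FV}. Thus
$\Sf(\psi)1_\Cb=1_{\Cb'}$, and Eq.~\eqref{eq:charge} is preserved. The induced
map on $\Vf/\Zf$ is injective, because $\psi^*\Sf(\psi)\phi=\phi$. Passing to
graded algebras shows that $\Cf_q(\psi)$ is injective. The timeslice property
is inherited from $\Sf$.

We claim that the elements fixed by all $\rce_\Nb[h]$ with
$\supp h\subset K^\perp$ form the algebra generated by those $\Phi(\phi)$ with
$d\phi=0$ on $K^\perp$. Such a $\phi$ also solves the perturbed wave equation,
so these generators are fixed. Conversely, let $A$ be a fixed element of
degree $r\ge1$. There is a smallest subspace $Y$, with
$\Zf(\Nb)\subset Y\subset\Vf(\Nb)$, such that the leading term of $A$ lies in
$\Sym^r(Y/\Zf(\Nb))$. It is finite-dimensional, and by minimality it is
invariant under the same relative Cauchy evolutions. We use the formula,
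obtained from~\cite[\S3]{FV2} by polarisation,
\[
\left.\frac{d}{ds}\sigma_\Nb(\rce_\Nb[sh]\phi,\phi')\right|_{s=0}
=\int_\Nb h_{ab}\Bigl(\nabla^{(a}\phi\,\nabla^{b)}\phi'
-\tfrac12g^{ab}\,\nabla^c\phi\,\nabla_c\phi'\Bigr),
\]
valid for compactly supported symmetric $h$ and $\phi,\phi'\in\Sf(\Nb)$.

Take $\phi\in Y$ and $\phi'$ in the symplectic complement of $Y$ in
$\Sf(\Nb)$. The left-hand side vanishes if $\supp h\subset K^\perp$, so the
tensor in parentheses vanishes on $K^\perp$. Taking its trace and using
$n\ge3$, we find that $\nabla^{(a}\phi\,\nabla^{b)}\phi'=0$ there. If $d\phi$
were nonzero on a nonempty open set $U\subset K^\perp$, then $d\phi'$ would
vanish on $U$ for all $\phi'$ in a subspace of finite codimension. This is
impossible, since Cauchy data supported in $U$ can be prescribed freely. Hence
$d\phi=0$ on $K^\perp$ for all $\phi\in Y$. Subtracting a polynomial in
$\Phi(Y)$ from $A$ leaves a fixed element of lower degree, and the claim
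follows by induction.

Now let $O$ be a region, and let $K$ lie in a multi-diamond with base
$B_0\subset O\cap S$, where $S$ is a Cauchy surface. The set $J_\Nb(K)\cap S$
lies in a finite union of disjoint closed discs in $B_0$, whose complement in
each component of $S$ is connected. If $d\phi=0$ on $K^\perp$, we can
therefore subtract an element of $\Zf(\Nb)$ from $\phi$ to obtain a solution
with data supported in these discs. (On a noncompact component, the constant
value outside the discs is already zero.) This solution is $E_\Nb f$ with
$f\in C_0^\infty(O)$, and $\int f=0$ if $\hbar=1$. Thus the dynamical algebra
of $O$ is contained in the kinematic one.

Conversely, the kinematic algebra is generated by the $\Phi(E_\Nb f)$ with
$f\in C_0^\infty(O)$ supported in a small diamond with base in $O$. For
$\hbar=0$ this follows from a partition of unity. For $\hbar=1$, a test
function of zero integral on the connected set $O$ is $\dv v$ for a compactly
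supported vector field $v$, and we partition $v$ instead. As $E_\Nb f$
vanishes on $(\supp f)^\perp$, these generators lie in the dynamical algebra.
$\square$

\begin{Thm}\label{thm:sharp}
The theories $\Cf_0$ and $\Cf_1$ are equal on the full subcategory of
spacetimes in which no component has Cauchy surface $X$. They do not coincide
in any spacetime with Cauchy surface $X$.
\end{Thm}
\Proof The first statement holds by construction. Suppose that the theories
coincide in a spacetime $\Nb$ with Cauchy surface $X$. By
Theorem~\ref{thm:main}, there is a natural isomorphism
$\zeta:\Cf_1\nto\Cf_0$ on $\Ls_\Nb$. Symmetrised products give a natural
linear isomorphism from $\Sym(\Vf/\Zf)$ to $\Cf_0$. Taking the component of
degree zero thus defines natural linear functionals $\omega_\Lb$ on
$\Cf_0(\Lb)$ with $\omega_\Lb(\II)=1$. The linear functionals
\[
\ell_\Lb(\phi)=\omega_\Lb(\zeta_\Lb\Phi(\phi))\qquad(\phi\in\Vf(\Lb))
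\]
are then natural on $\Ls_\Nb$.

Let $\Lb=\RR\times X$ be ultrastatic, with a spatial metric that is flat on
some ball. Then $\ell_\Lb(1)=1$, and $\ell_\Lb$ is invariant under the time
translations $T_s$. Every solution with $\sigma_\Lb(\phi,1)=0$ is the sum of a
constant and an element of the space $\Vf'$ of solutions
\[
\sum_{j\ge1}\bigl(a_je^{i\lambda_jt}+b_je^{-i\lambda_jt}\bigr)u_j .
\]
Here the $u_j$ are the nonconstant members of an orthonormal eigenbasis of the
Laplacian, with eigenvalues $0<\lambda_1^2\le\lambda_2^2\le\cdots$. By Weyl's
law, smoothness means that $a_j$ and $b_j$ decay faster than any power of $j$.

As $\ell_\Lb$ need not be continuous, we use a small-divisor argument in the
spirit of~\cite{Meisters}. The set of $s\in[0,1]$ with
$|e^{i\lambda_js}-1|<j^{-2}$ has measure $O(j^{-2})$. By the Borel--Cantelli
lemma, for almost every $s\in[0,1]$ there is $c>0$ such that
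$|e^{i\lambda_js}-1|\ge cj^{-2}$ for all $j$. For such $s$, the map $T_s-\id$
takes $\Vf'$ onto itself, so $\ell_\Lb$ vanishes on $\Vf'$. It follows that
$\ell_\Lb(\phi)$ is the spatial mean $\sigma_\Lb(\phi,t)/\vol(X)$ whenever
$\sigma_\Lb(\phi,1)=0$. In particular, for every compactly supported vector
field $v$,
\[
\ell_\Lb(E_\Lb\dv v)=\frac{1}{\vol(X)}\int_\Lb t\,\dv v
=-\frac{1}{\vol(X)}\int_\Lb dt(v).
\]

A small Minkowski double cone $\Db$ has two morphisms $\psi_1,\psi_2$ into the
development of the flat ball that differ by a nontrivial boost, so that
$\psi_1^*dt\ne\psi_2^*dt$. But naturality of $\ell$ and the last equation give
$\int_\Db(\psi_1^*dt)(v)=\int_\Db(\psi_2^*dt)(v)$ for all compactly supported
$v$ on $\Db$, which is a contradiction. $\square$

\medskip
Suppose that $n\ge3$, that $\Mb$ and $\Nb$ are connected, and that $\Nb$ is
spatially compact. Theorems~\ref{thm:main} and~\ref{thm:sharp} together show
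that coincidence in $\Mb$ implies coincidence in $\Nb$, for all pairs of
dynamically local theories with values in $\Alg$, {\em if and only if}
$\Nb\in\Ls_\Mb$.

\section{Conclusion}

A dynamically local theory is determined on $\Ls_\Mb$, together with its
embeddings in other such theories, by the single object $\Af(\Mb)$ and its
relative Cauchy evolution. In particular, all curvature couplings are encoded
in these data for Minkowski space. Further freedom can arise only from spatial
topologies that do not fit into $\Mb$. Section~\ref{sec:sharp} shows that such
freedom exists, and Section~\ref{sec:global} gives a condition that removes
it.

Two questions remain. We have not decided whether the condition
$\Nb\in\Ls_\Mb$ is also necessary when $\Nb$ has noncompact Cauchy surfaces;
in particular, we do not know whether Minkowski space could replace $\Mb_*$ in
Corollary~\ref{cor:universal}. Nor have we characterised the families of
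automorphisms of a given system that arise as the relative Cauchy evolution of
some theory. By Theorem~\ref{thm:main}, such a characterisation would give a
description of dynamically local theories on $\Ls_\Mb$ entirely within one
spacetime.

\appendix
\section{Geometrical lemmas}\label{appx:geom}

\subsection{Interpolated metrics}

{\noindent\em Proof of Lemma~\ref{lem:splice}:} A causal curve of the
metric~\eqref{eq:ADM}, parametrised by $t$, obeys $|\dot x+w|_\gamma\le a$.
Its speed in an auxiliary Riemannian metric is therefore bounded on each
compact set. For the metrics $[k_0,k_1]_\chi$, the bound can be chosen
independently of $\chi$. Applying this on $[-1,1]\times C'$, where
$C'\subset V$ is a compact neighbourhood of $C$, proves (b).

For (a), suppose that $t$ has a finite supremum $b$ along a
future-inextendible $k$-causal curve, and let $K=\supp(k-g)$. If the curve
meets $K$ at times arbitrarily close to $b$, the speed bound eventually
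confines it to a compact neighbourhood of $K$, where it is Lipschitz and so
has an endpoint. Otherwise, it is eventually a future-inextendible $g$-causal
curve on which $t$ is bounded above. Both are impossible. The same applies to
the past, so $t$ is Cauchy temporal and $k$ is globally hyperbolic. $\square$

\medskip
{\noindent\em Proof of Lemma~\ref{lem:place}:} Put $\Nb=(\RR\times S,g')$ in
normal form, and choose $c$ with $\cl O\subset\{|t|<c\}$. The set
$Z=J_\Nb(\cl O)\cap\{|t|\le c\}$ is compact. Its projection to $S$ therefore
has an open neighbourhood $V$ that can be identified, preserving orientation,
with an open subset of $\Sigma$. Take $\chi\in C_0^\infty(\RR\times V)$ with
$0\le\chi\le1$ and $\chi=1$ near $Z$, and let $k=[g,g']_\chi$, extended by $g$
outside $\RR\times V$. Then $k\in\Gc$, and $O$ is isometrically embedded in
$\Mb_k$, with both orientations preserved.

A future-directed $k$-causal curve with endpoints in $O$ lies in $\{|t|<c\}$.
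If a closed initial segment lies in $Z$, then a slightly longer segment lies
where $k=g'$. The longer segment is thus a causal curve of $\Nb$ starting in
$O$, and also lies in $Z$. As $Z$ is closed, the whole curve lies in $Z$ and
is causal in $\Nb$. Hence it lies in $O$, which is therefore causally convex
in $\Mb_k$. $\square$

\subsection{Temporal functions and alignment}

Extension theorems for spacelike hypersurfaces and temporal functions are
given in~\cite{BS06,BerSuhr}. We need a version with control outside a compact
set, which we obtain using the standard regularised maximum.

\begin{Lem}\label{lem:temporal}
Let $t$ be a Cauchy temporal function on $\Nb$, let $f$ be temporal on an open
causally convex set $W$, and let $C\subset W$ be compact. There is a temporal
function $T$ on $\Nb$ that equals $f$ on $C$ and equals $t$ outside a compact
set.
\end{Lem}
\Proof Choose a smooth even convex function $\rho$ with $\rho(s)=|s|$ for
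$|s|\ge1$, and set
\[
\mx(x,y)=\tfrac12\bigl(x+y+\rho(x-y)\bigr),\qquad
\mn(x,y)=\tfrac12\bigl(x+y-\rho(x-y)\bigr).
\]
Then $\mx\ge\max$ and $\mn\le\min$, with equality when $|x-y|\ge1$. Since
$|\rho'|\le1$, applying either operation to two functions gives a function
whose differential is a convex combination of theirs. Both operations
therefore preserve the class of temporal functions.

Choose a finite set $F\subset W$ such that $C\subset U_-\cap U_+$, where
$U_\pm=I^\pm_\Nb(F)$. By causal convexity, $U_-\cap U_+\subset W$. The sets
$U_\pm$ are open and causally convex, and so carry Cauchy temporal functions
$t_\pm$. Define temporal functions
\[
u_-=\epsilon e^{t_-}-R\quad\text{on }U_-,\qquad
u_+=R-\epsilon e^{-t_+}\quad\text{on }U_+,
\]
with $R$ so large and $\epsilon>0$ so small that $u_-\le f-1$ and $u_+\ge f+1$
on $C$.

The function $u_-$ tends to $+\infty$ at each $p\in\partial U_-$. Indeed,
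$I^-_\Nb(p)\subset U_-$, and a timelike curve approaching $p$ from the past is
future-inextendible in $U_-$. It thus contains points $p'$ with $t_-(p')$
arbitrarily large. The set $I^+_\Nb(p')$ is a neighbourhood of $p$, and
$t_->t_-(p')$ on its intersection with $U_-$. Likewise, $u_+$ tends to
$-\infty$ at $\partial U_+$.

Now define
\begin{align*}
T_1&=\mn(t,u_-)\ \text{ on }U_-, & T_1&=t\ \text{ outside }U_-,\\
T_2&=\mn(\mx(f,u_-),u_+)\ \text{ on }U_+\cap U_-, &
T_2&=u_+\ \text{ on }U_+\setminus U_-,\\
T&=\mx(T_1,T_2)\ \text{ on }U_+, & T&=T_1\ \text{ outside }U_+ .
\end{align*}
In each line, the two formulae agree near the dividing boundary. This follows
from the limits just proved and the inequalities $\mx(f,u_-)\ge u_-$ and
$T_2\le u_+$. Hence $T$ is smooth and temporal. On $C$ we have $T_2=f$ and
$T_1\le f-1$, so $T=f$. Finally, $u_->-R$ and $T_2<R$, so $T=T_1=t$ outside
the compact set
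\[
\bigl(J^-_\Nb(F)\cap\{t\ge-R-1\}\bigr)\cup\bigl(J^+_\Nb(F)\cap\{t\le R+1\}\bigr).
\qquad\square
\]

We also use two results of differential topology~\cite[Ch.~8, \S\S1
and~3]{Hirsch}. By the {\em isotopy extension theorem}, a smooth isotopy of
embeddings of a compact manifold in $\Sigma$ is induced by a compactly
supported ambient isotopy. By the {\em disc theorem}, two
orientation-preserving embeddings of a closed disc of full dimension in a
connected oriented manifold $\Sigma$ are related by a compactly supported
ambient isotopy. If $\dim\Sigma\ge2$, this extends by induction to finite
disjoint unions of discs, because the complement of the discs already matched
is connected. In the case $n=2$, our cells consist of a single disc.

\medskip
{\noindent\em Proof of Lemma~\ref{lem:align}:} Apply Lemma~\ref{lem:temporal}
in $\Mb_{k_i}$, with $W=\psi_i(\Lb)$, $C=\psi_i([-2,2]\times\cl B)$, and $f$
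the push-forward of the time coordinate of $\Lb$. Call the resulting function
$T^{(i)}$. The $k_i$-gradient of $t$, normalised so that $t$ increases at unit
rate, is a complete vector field by Lemma~\ref{lem:splice}(a). Its flow gives
a product decomposition $(t,y)$, in which we define
\[
\kappa_i'(t,y)=(T^{(i)}(t,y),y).
\]
The flow lines are timelike, so $\partial T^{(i)}/\partial t>0$, and
$T^{(i)}=t$ outside a compact set. Thus $\kappa_i'$ is a compactly supported
diffeomorphism. It pulls $dt$ back to the timelike form $dT^{(i)}$, so
$\kappa'_{i*}k_i\in\Gc$.

In the original coordinates on $\RR\times\Sigma$ we now have
\[
\kappa_i'(\psi_i(s,x))=(s,e^i_s(x))\qquad(|s|\le2,\ x\in\cl B),
\]
where the $e^i_s:\cl B\to\Sigma$ are smooth families of orientation-preserving
embeddings. Isotopy extension gives smooth families of diffeomorphisms $G^i_s$
of $\Sigma$, supported in a fixed compact set, with $G^i_0=\id$ and
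$e^i_s=G^i_s\circ e^i_0$. The disc theorem gives a compactly supported isotopy
$Q_r$ ($0\le r\le1$) with $Q_0=\id$ and $Q_1\circ e^1_0=e^2_0$. Choose
$\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and
set
\[
\kappa(s,y)=\Bigl(s,\;
G^2_{s\chi(s)}\circ Q_{\chi(s)}\circ\bigl(G^1_{s\chi(s)}\bigr)^{-1}(y)\Bigr).
\]
This is a compactly supported diffeomorphism that preserves $t$, and hence
preserves $\Gc$. It maps $(s,e^1_s(x))$ to $(s,e^2_s(x))$ for $|s|\le1$. The
maps $\kappa_1=\kappa\circ\kappa_1'$ and $\kappa_2=\kappa_2'$ have the
required properties. $\square$

\end{document}
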